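\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\begin{document}

\title{Branching laws for quantum real bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar unitary highest weight representations of a quantized Hermitian Lie algebra are restricted to the coideal subalgebras that quantize the real forms of the associated bounded symmetric domain. We treat every real form that is irreducible as a Riemannian symmetric space, the exceptional ones included, and every point of the Wallach set. The restriction is a multiplicity free direct integral of spherical representations. The spectral measure, with all its discrete and mixed parts, is the orthogonality measure of the Koornwinder polynomials with one parameter equal to zero, and these polynomials are the branching coefficients. The diagonal case gives, in every rank, the decomposition of the tensor product of a scalar lowest weight and a scalar highest weight representation.
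\end{abstract}
\maketitle

\section{Introduction}

Continuous dual $q$-Hahn polynomials are the Clebsch-Gordan coefficients for the representation $\pi^+_{k_1}\otimes\pi^-_{k_2}$ of $U_q(\mf{su}(1,1))$, see Kalnins and Miller \cite{KM} and Groenevelt \cite[Thm.~2.4]{G}. Their orthogonality measure contains the whole decomposition. Its continuous part gives the principal series, and its mass points give complementary and discrete series. In a similar way Al-Salam and Chihara polynomials describe the restriction of one discrete series representation to a twisted primitive element, see Koelink and Van der Jeugt \cite{KJ}. The summation formulas in \cite{G} are built on these two facts. The subject of this paper is the corresponding decomposition problem in arbitrary rank.

For $q=1$ both facts belong to one branching problem. Let $G/K$ be a bounded symmetric domain, and let $H/(H\cap K)$ be the fixed point set of an antiholomorphic involution, a \emph{real bounded symmetric domain} \cite{Lo}. One asks for the restriction to $H$ of the scalar holomorphic representations of $G$. Tensor products correspond to the diagonal subgroup of $G\times G$. For large parameters the problem is treated by Repka \cite{Re}, Unterberger and Upmeier \cite{UU}, van Dijk and Pevzner \cite{DP} and Zhang \cite{Z1}, and multivariable orthogonal polynomials appear as branching coefficients in \cite{Z2}. For small parameters many additional series enter. For the classical groups these were found by Neretin \cite{N}.

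For $q\neq1$ much less is known. In Vaksman's theory of quantum bounded symmetric domains \cite{V}, Shklyarov and Zhang \cite{SZ1} diagonalize the Berezin transform on the unit ball, and Bershtein and Kolisnyk \cite{BK} find the radial Plancherel measure for square matrices. Both results concern the diagonal case. In the other cases $H$ has to be replaced by a noncompact form of one of Letzter's coideal subalgebras $B$ \cite{L1}. We are not aware of a Plancherel formula for these algebras in higher rank.

Our main result, theorem \ref{main}, is the decomposition
\[
\pi_\nu|_B\;\cong\;\int^\oplus \pi^S_x\;dm(x;t_0,t_1,t_2\,|\,Q,t).
\]
Here the $\pi^S_x$ are mutually inequivalent irreducible spherical representations of $B$, and $m$ is the orthogonality measure of the multivariable continuous dual $q$-Hahn polynomials with the parameters \eqref{table}. The theorem holds for all $0<q<1$ and all $\nu$ in the Wallach set. It covers tensor products with two independent parameters for all six families of Hermitian Lie algebras, and the quantum analogues of
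\[
\mf{so}(k,l),\quad \mf{sp}(k,l),\quad \mf{so}(n,\C),\quad \mf{sp}(n,\C),\quad \mf{su}^*(8),\quad \mf f_{4(-20)}
\]
in the embeddings listed in section \ref{sec:forms}. The symmetric cones and the products of two real hyperbolic spaces of different dimensions, which are reducible Riemannian spaces, are not treated.

In \cite{G} the Casimir element is computed in an explicit basis. We have no such basis, and we use two observations instead. First, Schur's lemma expresses the radial Laplacian of every real form in one set of structure constants of the complex domain. Second, the generalized Verma modules for different $\nu$ are isomorphic as $B$-modules, and the isomorphism depends homogeneously on $q^{2\nu}$. This determines the structure constants, and then also the higher Laplacians.

In section \ref{sec2} we collect the properties of the polynomials. In section \ref{sec3} we introduce the representations and compute their invariant forms. In section \ref{sec4} we restrict to $B$ and compute the radial Laplacian. In section \ref{sec5} we prove the decomposition and describe its discrete terms.

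\medskip
\emph{Notations.} We fix $q\in(0,1)$ and put $[x]=(q^x-q^{-x})/(q-q^{-1})$. For $q$-shifted factorials we follow \cite{GR}, and a sign $\pm$ in an exponent means a product over both signs. $\Y_r$ is the set of partitions with at most $r$ parts, and $e_1,\ldots,e_r$ are the unit vectors. We write $\mu\nearrow\la$ if $\la$ is $\mu$ with one box added. Given $Q,t\in(0,1)$, the box in row $i$ and column $j$ has \emph{content} $C=Q^{j-1}t^{1-i}$, and $C_{\la/\mu}$ is the content of the added box. We put
\[
(z)_\la=\prod_{\square\in\la}\big(1-zC(\square)\big),\qquad (z,z',\ldots)_\la=(z)_\la(z')_\la\cdots.
\]
With $y_j=y_j(\mu)=Q^{\mu_j}t^{r-j}$ we put
\[
\psi_j^\pm(\mu)=\prod_{i\neq j}\frac{y_i-t^{\pm1}y_j}{y_i-y_j},
\]
where, as an exception, the same sign is taken on both sides.

\section{Multivariable continuous dual $q$-Hahn polynomials}\label{sec2}

This section recalls the facts about Koornwinder polynomials that we need, and derives two consequences of the binomial formula.

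\subsection{The polynomials}
Let $W$ be the group of permutations and inversions of $x_1,\ldots,x_r$, and let $\Lambda$ be the algebra of $W$-invariant Laurent polynomials. The monomial $x^\eta$ has degree $\sum|\eta_j|$, and $\bar f$ denotes $f$ with conjugated coefficients. Let $P_\la=P_\la(x;t_0,t_1,t_2|Q,t)$, $\la\in\Y_r$, be the monic Koornwinder polynomials \cite{K1} with fourth parameter $0$. They are symmetric in $t_0,t_1,t_2$. For $|t_i|<1$ they are orthogonal on $\T^r$ with respect to
\[
\Delta(x)=\prod_{j}\frac{(x_j^{\pm2};Q)_\infty}{(t_0x_j^{\pm1},t_1x_j^{\pm1},t_2x_j^{\pm1};Q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};Q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};Q)_\infty}.
\]
Okounkov's binomial formula \cite{O}, combined with the evaluation formula (see also \cite{Ra}, \cite{K2}), reduces for these polynomials to
\begin{equation}\label{binom}
P_\la=\sum_{\mu\subset\la}k_{\la\mu}\,(t_0t^{r-1})^{|\mu|-|\la|}\,
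\frac{(t^r,t_0t_1t^{r-1},t_0t_2t^{r-1})_\la}{(t^r,t_0t_1t^{r-1},t_0t_2t^{r-1})_\mu}\,P^*_\mu(x;t_0).
\end{equation}
The $k_{\la\mu}$ depend only on $Q$ and $t$, and $k_{\la\la}=1$. The interpolation polynomials $P^*_\mu$ form a basis of $\Lambda$ and do not depend on $t_1,t_2$. They satisfy
\begin{equation}\label{restr}
P^*_\mu(x_1,\ldots,x_k,t_0t^{r-k-1},\ldots,t_0t,t_0;t_0)=
\begin{cases}P^*_\mu(x_1,\ldots,x_k;t_0t^{r-k}),&\mu\in\Y_k,\\0,&\text{otherwise.}\end{cases}
\end{equation}

Formula \eqref{binom} defines $P_\la$ for all $t_0\neq0$ and all $t_1,t_2$. Let $\cI(f)=\cI_{t_0,t_1,t_2}(f)$ be the coefficient of $P_\emptyset=1$ in $f$. For $|t_i|<1$ this is the normalized integral against $\Delta$. The following identities are rational in the $t_i$, so they extend from that range to all parameters. By \cite[\S3]{DE},
\begin{equation}\label{norm}
\cI(P_\la P_\mu)=\delta_{\la\mu}\,h_\la\,(t_0t_1t^{r-1},t_0t_2t^{r-1},t_1t_2t^{r-1})_\la,
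\end{equation}
where $h_\la>0$ does not depend on the $t_i$. At the point $x^0=(t_0t^{r-1},\ldots,t_0)$ the value of $P_\mu$ is a positive constant times $t_0^{-|\mu|}(t_0t_1t^{r-1},t_0t_2t^{r-1})_\mu$. The polynomials $p_\mu=P_\mu/P_\mu(x^0)$ satisfy van Diejen's recurrence relation, see \cite[Thm.~1]{DE},
\begin{equation}\label{pieri}
\mathcal E\,p_\mu=\sum_j A_j^+(\mu)(p_\mu-p_{\mu+e_j})+\sum_jA_j^-(\mu)(p_\mu-p_{\mu-e_j}).
\end{equation}
Here only partitions occur on the right, $\mathcal E(x)=\sum_j(x^0_j+1/x^0_j-x_j-1/x_j)$, and
\begin{align*}
A^+_j(\mu)&=(t_0t^{r-1})^{-1}(1-t_0t_1y_j)(1-t_0t_2y_j)\,\psi^+_j(\mu),\\
A^-_j(\mu)&=t_0t^{r-1}(1-y_j)(1-t_1t_2y_j/Q)\,\psi^-_j(\mu).
\end{align*}
Finally, the form of $\Delta$ shows that
\begin{equation}\label{christ}
\cI_{t_0,t_1,t_2}(\Pi f)=\cI_{t_0,t_1,t_2}(\Pi)\;\cI_{t_0,Qt_1,t_2}(f),\qquad \Pi=\prod_j(1-t_1x_j)(1-t_1/x_j).
\end{equation}

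For $r=1$ the next lemma is contained in the connection formula of Askey and Wilson, cf.\ \cite[Rem.~2.2]{G}.

\begin{lem}\label{homog}
There are $g_{\mu\la}$, independent of $t_1$ and with $g_{\la\la}=1$, such that
\[
P_\la(\cdot\,;t_0,0,t_2)=\sum_{\mu\subset\la}t_1^{|\la|-|\mu|}g_{\mu\la}\,P_\mu(\cdot\,;t_0,t_1,t_2).
\]
\end{lem}

\begin{proof}
By \eqref{binom} and its inverse, the coefficient of $P_\mu$ vanishes unless $\mu\subset\la$, and it is a polynomial in $t_1$ of degree at most $|\la|-|\mu|$. To find its order at $t_1=0$ we may assume $|t_i|<1$. Up to a factor that is regular at $t_1=0$, the coefficient equals
\[
\cI_{t_0,0,t_2}\Big(P_\la(\cdot\,;t_0,0,t_2)\,P_\mu(\cdot\,;t_0,t_1,t_2)\prod_j(t_1x_j^{\pm1};Q)_\infty^{-1}\Big).
\]
The coefficient of $t_1^n$ in the last product has degree at most $n$, and $P_\la$ is orthogonal to all polynomials of degree less than $|\la|$. So the order is at least $|\la|-|\mu|$.
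\end{proof}

\subsection{The orthogonality measure}
Suppose that the $t_i$ are nonnegative with pairwise products less than $1$, and let $t_*$ be the largest of them. For $0\le k\le r$ let $\Omega_k$ be the finite set of points
\[
\omega=(t_*Q^{n_1},t_*tQ^{n_2},\ldots,t_*t^{k-1}Q^{n_k}),\qquad 0\le n_1\le\cdots\le n_k,
\]
with integers $n_j$ and all coordinates greater than $1$. The set $\Omega_0$ has one element. Stokman \cite[\S5]{St} proves that $\cI$ is integration against the probability measure $m=m(\cdot\,;t_0,t_1,t_2|Q,t)$ given by
\begin{equation}\label{measure}
\int f\,dm=\frac1Z\sum_{k=0}^r\frac{2^k\,r!}{(r-k)!}\sum_{\omega\in\Omega_k}\int_{\T^{r-k}}f(\omega,x)\,\Delta_k(\omega,x)\,dx .
\end{equation}
Here $dx$ is normalized Haar measure and
\[
Z=2^rr!\prod_{j=1}^r\frac{(t;Q)_\infty}{(Q,t^j,t_0t_1t^{j-1},t_0t_2t^{j-1},t_1t_2t^{j-1};Q)_\infty}.
\]
The weight $\Delta_k$ is the iterated residue of $\Delta/(x_1\cdots x_k)$ at $x_1=\omega_1,\ldots,x_k=\omega_k$, taken for generic parameters and extended by continuity. It is written as a product in \cite[\S3]{St}, and it is positive almost everywhere. We regard $m$ as a measure on $(\C^*)^r/W$.

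\begin{lem}\label{degen}
If $t_0t_1t^{r-1}=t^k$ with an integer $0\le k<r$, then
\[
\cI_{t_0,t_1,t_2}(f)=\cI^{(k)}_{t_0t^{r-k},\,t_1t^{r-k},\,t_2}\big(f(\,\cdot\,,t_0t^{r-k-1},\ldots,t_0t,t_0)\big),
\]
where $\cI^{(k)}$ is the functional in $k$ variables.
\end{lem}

\begin{proof}
Inverting \eqref{binom} gives
\[
\cI(P^*_\mu)=k'_\mu\,(t_0t^{r-1})^{-|\mu|}\,(t^r,t_0t_1t^{r-1},t_0t_2t^{r-1})_\mu,
\]
with $k'_\mu$ depending only on $Q$ and $t$. This vanishes for $\mu\notin\Y_k$. The change of parameters in the lemma fixes $t_0t^{r-1}$ and $t_0t_2t^{r-1}$, and interchanges $t^r$ and $t_0t_1t^{r-1}$. By \eqref{restr} both sides agree on every $P^*_\mu$.
\end{proof}

If in lemma \ref{degen} the $t_i$ are positive, $t_0t_2<1$ and $t_1t_2t^{r-1}<t^{k-1}$, then the new parameters have pairwise products less than $1$. So $\cI$ is again given by a probability measure, namely \eqref{measure} in $k$ variables with the other $r-k$ coordinates fixed. We denote this measure by $m$ as well. The same holds with $t_0$ and $t_2$ interchanged.

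\section{Scalar highest weight representations}\label{sec3}

Here we introduce the representations, and certain structure constants that are evaluated in section \ref{sec4}.

\subsection{The algebra and its representations}
Let $\mf g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$. Long roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We fix $o\in I$ such that $\alpha_o$ has coefficient $1$ in the highest root. This determines a Hermitian real form $\mf g_\R$, and its complexified maximal compact subalgebra $\mf k$ is the Levi subalgebra for $I\setminus\{o\}$. Let $R$ be the rank of the bounded symmetric domain, $a$ and $b$ its characteristic multiplicities ($a=2$ if $R=1$), and
\[
p=2+a(R-1)+b
\]
its genus, see \cite{FK}. With $\rho$ and $\rho_{\mf k}$ the half sums of positive roots, we have $(2\rho_{\mf k},-\alpha_o)=p-2$. A hat on $C$, $y_j$, $\psi^\pm_j$ or $(z)_\la$ means that $(Q,t,r)=(q^2,q^a,R)$.

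The algebra $U=U_q(\mf g_\R)$ is generated by $E_i,F_i,K_i^{\pm1}$ with the usual relations, in particular $[E_i,F_i]=(K_i-K_i^{-1})/(q_i-q_i^{-1})$. It is a Hopf $*$-algebra in which the $K_i$ are self-adjoint and group-like, with coproduct and involution
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=\pm F_iK_i.
\]
The sign is $-$ for $i=o$ and $+$ otherwise. Taking all signs $+$ gives the compact involution. Let $L$ be generated by all $K_i^{\pm1}$ and by the $E_i,F_i$ with $i\ne o$.

Let $M_\nu$ be the module generated by a vector $v$ with relations
\[
E_iv=0\ \ (i\in I),\qquad F_iv=0,\ K_iv=v\ \ (i\neq o),\qquad K_ov=q^{-\nu}v.
\]
We identify all $M_\nu$ with $\cP=U^-/\sum_{i\neq o}U^-F_i$, where $U^-$ is generated by the $F_i$. Then only $K_o$ and $E_o$ depend on $\nu$. We regard $\cP$ as an $L$-module through $\nu=0$, and we grade it, $\cP=\bigoplus\cP^n$, by the number of factors $F_o$. Weight multiplicities do not depend on $q\in(0,1]$, so Schmid's theorem \cite{Sch} gives
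\[
\cP^n=\bigoplus_{\ka\in\Y_R,\ |\ka|=n}\cP_\ka.
\]
Here $\cP_\ka$ is the simple $L$-module of highest weight $-\sum\ka_j\gamma_j$, and $\gamma_1=\alpha_o,\ldots,\gamma_R$ are the strongly orthogonal roots of Harish-Chandra. We put $V=\cP^1$ and $F=(q^{-1}-q)^{1/2}F_o$, so that
\begin{equation}\label{comm}
F^*F=q^2FF^*+1-K_o^{-2}.
\end{equation}
The operator $F^*$ on $\cP$ is an affine function of $z=q^{2\nu}$. We denote its value at $z=0$ by $\partial$.

For real $\nu$ there is a unique invariant Hermitian form $\langle\cdot,\cdot\rangle_\nu$ on $M_\nu$ with $\langle v,v\rangle_\nu=1$. On $\cP^n$ it is a polynomial in $z$ of degree at most $n$. We denote its value at $z=0$ by $(\cdot,\cdot)$, and $\|\cdot\|$ always refers to this form. The spaces $\cP_\ka$ are mutually orthogonal. The next proposition is the $q$-analogue of the formula of Faraut and Kor\'anyi \cite{FK}. For $\mf{su}(n,n)$ see Shklyarov and Zhang \cite{SZ2}.

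\begin{prop}\label{FK}
The form $(\cdot,\cdot)$ is positive definite, and $\langle\cdot,\cdot\rangle_\nu=\widehat{(z)}_\ka\,(\cdot,\cdot)$ on $\cP_\ka$.
\end{prop}

\begin{proof}
Put $n=|\ka|$. Since all multiplicities are independent of $q$, we can choose a real highest weight vector $f\in\cP_\ka$ that depends continuously on $q\in(0,1]$. It is enough to determine $S(z)=\langle f,f\rangle_\nu$, a polynomial of degree at most $n$. For an integer $N\geq n$, the module $M_{-N}$ coincides with its finite dimensional quotient up to degree $n$. That quotient is unitary for the compact involution, so
\begin{equation}\label{sign}
(-1)^nS(q^{-2N})>0.
\end{equation}

Suppose $S(z_0)=0$ with $z_0=q^{2\nu}$, $\nu\in\C$. Then $\cP_\ka$ lies in the radical of the bilinear contravariant form on $M_\nu$. So there is a singular vector in some $\cP^{n'}$, $1\le n'\le n$, say of weight $-\beta$ in $\cP$. The quantum Casimir operator \cite[\S6.1]{Lu} gives $z_0^{n'}=q^{(2\rho-\beta,\beta)}$. Hence
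\[
S(z)=c\,z^k\prod_{i=1}^{n''}(1-\zeta_iq^{2c_i}z),\qquad k+n''\le n,
\]
with roots of unity $\zeta_i$ and rational numbers $c_i$ from a fixed finite set. The zeros of $S$ on the Riemann sphere move continuously with $q\in(0,1)$, so $k$ and the pairs $(\zeta_i,c_i)$ do not depend on $q$.

For $q\uparrow1$, $S(q^{2\nu})$ tends to a nonzero multiple of $\prod_{(i,j)\in\ka}\big(\nu+j-1-\frac a2(i-1)\big)$ by \cite{FK}. Taking the quotient for two values of $\nu$, we see that this product equals $\prod_{\zeta_i=1}(\nu+c_i)$. It has degree $n$, so $k=0$, all $\zeta_i=1$, and $S(z)=c\,\widehat{(z)}_\ka$. By \eqref{sign}, $c>0$.
\end{proof}

It follows that $\langle\cdot,\cdot\rangle_\nu$ is positive semidefinite exactly for $\nu$ in the \emph{Wallach set}
\[
\mathcal W=\big\{0,\tfrac a2,\ldots,(R-1)\tfrac a2\big\}\cup\big((R-1)\tfrac a2,\infty\big).
\]
For $\nu\in\mathcal W$ we write $\pi_\nu$ for the $*$-representation on the quotient of $M_\nu$ by the radical. As in \cite{G}, this quotient is a common dense domain in its Hilbert space completion.

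\subsection{Structure constants}
The module map $\iota\colon M_{\nu+\nu'}\to M_\nu\otimes M_{\nu'}$, $v\mapsto v\otimes v$, preserves the forms. The coproduct of the $F_i$ shows that
\begin{equation}\label{iota}
\iota=\sum_nq^{n\nu'}\iota_n,\qquad \iota_n\colon\cP\to\cP^n\otimes\cP,
\end{equation}
with $L$-linear maps $\iota_n$ that do not depend on $\nu,\nu'$. Let $\delta\colon\cP\to\cP\otimes V$ be equal to $\iota_{n-1}$ on $\cP^n$, and let $\delta_\mu$ be its component in $\cP_\mu\otimes V$. By Schur's lemma there are $s_{\la/\mu}\ge0$ with
\[
\|\delta_\mu f\|^2=s_{\la/\mu}\|f\|^2,\qquad f\in\cP_\la.
\]
Let $d_\ka$ be the trace of $q^{2\rho_{\mf k}}$ on $\cP_\ka$, and $d_V=d_{(1)}$. We put
\[
s^+_{\la/\mu}=s_{\la/\mu}\,d_\la/d_\mu,\qquad s(\la)=\sum_\mu s_{\la/\mu}.
\]

\begin{lem}\label{basic}
\textup{(i)} If $\cP_\la$ occurs in $\cP_\ka\otimes\cP_\mu$ or in $\cP_\mu\otimes\cP_\ka$, then $\mu\subset\la$.

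\textup{(ii)} $(\delta f,g\otimes Fv)=(\partial f,g)=(f,Fg)$ for $f,g\in\cP$. In particular $F$ adds one box and $F^*$ removes one box. The block of $F^*$ from $\cP_\la$ to $\cP_\mu$ is $1-z\hat C_{\la/\mu}$ times that of $\partial$.

\textup{(iii)} $\sum_{\mu\nearrow\la}s_{\la/\mu}\,\hat C_{\la/\mu}^{-1}=\sum_{\square\in\la}\hat C(\square)^{-1}$.
\end{lem}

\begin{proof}
(i) The difference of the highest weights of $\cP_\la$ and $\cP_\mu$ is a weight of $\cP_\ka$. So $\sum(\la_j-\mu_j)\gamma_j$ is a sum of noncompact positive roots. Two such roots have a nonnegative inner product, because their sum is not a root. Pairing with $\gamma_j$ gives $\la_j\ge\mu_j$.

(ii) The vector $Fv$ is a unit highest weight vector of $V$. Let $\partial_1f$ be the coefficient of $Fv$ in the second factor of $\delta f$. The coproduct gives $\partial_1F=q^2F\partial_1+1$, and $\partial_1F_i=q^{(\alpha_i,\alpha_o)}F_i\partial_1$ for $i\ne o$. The operator $\partial$ satisfies the same relations, and both kill $v$. So $\partial_1=\partial$. The other statements follow from (i) and proposition \ref{FK}.

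(iii) Put $w=q^{2\nu'}$ and $n=|\la|$. Since $\iota$ preserves the forms,
\[
\widehat{(zw)}_\la=w^n\widehat{(z)}_\la+w^{n-1}(1-w)\sum_{\mu\nearrow\la}s_{\la/\mu}\widehat{(z)}_\mu+\cdots,
\]
where the omitted terms have degree at most $n-2$ in $z$. Compare the coefficients of $z^{n-1}$.
\end{proof}

We also need the quantum dimensions. With $l_j=\ka_j+\frac a2(R-j)$,
\begin{equation}\label{dim}
d_\ka=\mathrm{const}\cdot\prod_j\prod_{k=1}^b[l_j+k]\ \prod_{i<j}\Big([l_i-l_j]\prod_{k=1}^{a-1}\big[l_i-l_j-\tfrac a2+k\big]\Big).
\end{equation}
For $q=1$ this is Upmeier's formula \cite{Up}. Every nonconstant factor in Weyl's formula for $d_\ka$ has the form $[\ka_j+c]$ or $[\ka_i-\ka_j+c]$, with $c$ independent of $q$. So the case $q=1$ determines the factors, and \eqref{dim} holds for all $q$.

\section{Restriction to quantum real forms}\label{sec4}

We now restrict $M_\nu$ to a coideal subalgebra, and we compute the action of a Laplacian on the spherical vectors.

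\subsection{The coideal subalgebras}\label{sec:forms}
We consider three classes of Satake diagrams $(I_\bullet,\tau)$. In each of them $o\notin I_\bullet$.
\begin{itemize}
\item[(I)] The diagram of $\mf g\oplus\mf g$, with $I_\bullet=\emptyset$ and $\tau$ the flip. This corresponds to $\mf g_\R\oplus\mf g_\R\supset\mf g_\R$.
\item[(II)] $\mf g$ is simply laced, $I_\bullet=\emptyset$ and $\tau=\mathrm{id}$. This corresponds to
\begin{gather*}
\mf{su}(k,l)\supset\mf{so}(k,l),\qquad \mf{so}^*(2n)\supset\mf{so}(n,\C),\qquad \mf{so}(2,2n)\supset\mf{so}(1,n)^{\oplus2},\\
\mf e_{6(-14)}\supset\mf{sp}(2,2),\qquad \mf e_{7(-25)}\supset\mf{su}^*(8).
\end{gather*}
\item[(III)] The diagrams AII, CII (for $\mf{sp}(n,n)$), BDII and EIV. These correspond to
\begin{gather*}
\mf{su}(2k,2l)\supset\mf{sp}(k,l),\qquad \mf{sp}(2n,\R)\supset\mf{sp}(n,\C),\\
\mf{so}(2,n)\supset\mf{so}(1,n),\qquad \mf e_{6(-14)}\supset\mf f_{4(-20)}.
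\end{gather*}
\end{itemize}
By the classification in \cite{Lo}, this list contains all real bounded symmetric domains that are irreducible as Riemannian symmetric spaces.

In case (I) the letters $U,L,\cP$ from now on denote tensor squares, $\nu=(\nu_1,\nu_2)$, and $M_\nu=M_{\nu_1}\otimes M_{\nu_2}$. The components $\cP_\ka$ are labeled by pairs of partitions. The symbols $o,F,\partial,V$ refer to the first factor, and $s_{\ka/\ka'}$ refers to the factor in which $\ka$ and $\ka'$ differ. In cases (II) and (III) we put $\nu_1=\nu_2=\nu$. A prime on $F,\partial,V$ means that $o$ is replaced by $\tau o$, which changes nothing in (II) and (III).

Following \cite{L1}, \cite{Kol}, let $B\subset U$ be generated by $E_j$ and $B_j=F_j$ for $j\in I_\bullet$, by the $K_\beta$ with $\beta=-w_\bullet\tau\beta$ in the root lattice, and by
\[
B_i=F_i+c_i\,T_{w_\bullet}(E_{\tau i})K_i^{-1},\qquad i\notin I_\bullet.
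\]
Here $w_\bullet$ is the longest element for $I_\bullet$, and $T_{w_\bullet}$ is Lusztig's automorphism. Let $B_K\subset L$ be generated by the same elements without $B_o$ and $B_{\tau o}$. Both algebras are right coideals. We use the following known facts.
\begin{itemize}
\item[(a)] There are real $c_i\neq0$ for which $B$ and $B_K$ are invariant under the compact involution \cite[\S3 and App.~B]{DNTY}. We fix this choice. The automorphism that changes the signs of $E_i,F_i$ for $i\in\{o,\tau o\}$ preserves both algebras, so they are also invariant under $*$.
\item[(b)] If a set of words $F_J$ is a basis of $U^-$, then the corresponding words $B_J$ are a basis of $B$ as a right module over the algebra generated by the above $E_j$ and $K_\beta$ \cite[Prop.~6.2]{Kol}.
\item[(c)] In a simple finite dimensional $L$-module the $B_K$-fixed vectors form a space of the same dimension, $0$ or $1$, as for $q=1$. See \cite[Thms.~4.2, 4.3]{L2}, and \cite[\S4]{DM} for real $q$. A fixed vector is not orthogonal to the highest weight vector, since the latter generates the module under $B_K$.
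\end{itemize}

In case (II) we make one addition, the analogue of passing from $SO_0(k,l)$ to $O(k,l)$. Let $\Gamma$ be the group of homomorphisms from the root lattice to $\{\pm1\}$. It acts on $U$ and on $\cP$ through the weights, and it multiplies each $B_i$ by a sign. We adjoin $\Gamma$ to $U$, $L$, $B$ and $B_K$ as a group of self-adjoint group-like elements.

In case (I), $c_i=-q_i^{-1}$. Let $\vartheta$ be the $*$-automorphism $E_i\mapsto-q_iF_i$, $F_i\mapsto-q_i^{-1}E_i$, $K_i\mapsto K_i^{-1}$ of $U_q(\mf g_\R)$. The coproduct followed by $\vartheta\otimes\mathrm{id}$ sends $E_i,F_i,K_i$ to $-q_iB_i$, $B_{\tau i}$, $K_i^{-1}K_{\tau i}$. This identifies $U_q(\mf g_\R)$ with $B$, and
\begin{equation}\label{tensor}
\pi_\nu|_B=\pi^+_{\nu_1}\otimes\pi^-_{\nu_2},\qquad \pi^+_{\nu_1}=\pi_{\nu_1}\circ\vartheta,\quad\pi^-_{\nu_2}=\pi_{\nu_2}.
\end{equation}

We attach the following data to the three cases.
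\begin{equation}\label{table}
\begin{array}{c|ccc}
&\text{(I)}&\text{(II)}&\text{(III)}\\\hline
r&R&R&R/2\\
Q,\ t,\ \theta&q^2,\ q^a,\ 1&q^4,\ q^a,\ q^2&q^2,\ q^{2a},\ q^{-a}\\
t_0&q^{b+1+\nu_1-\nu_2}&q^{b}&q^{a+b+1}\\
t_1&q^{\nu_1+\nu_2-p+1}&q^{2\nu-p+2}&q^{2\nu-p+1}\\
t_2&q^{b+1+\nu_2-\nu_1}&q^{b+2}&q^{b+1}\\
\tilde\mu\ \ (\mu\in\Y_r)&(\mu,\mu)&2\mu&(\mu_1,\mu_1,\mu_2,\mu_2,\ldots)
\end{array}
\end{equation}
We keep $\ell=\nu_2-\nu_1$ fixed and use the variable $z=q^{\nu_1+\nu_2}$. Then $t_0,t_2$ are constant and $t_1$ is proportional to $z$. We put
\[
z_1=q^{-\ell}z=t_0t_1t^{r-1},\qquad z_2=\theta q^{\ell}z=t_1t_2t^{r-1}.
\]

The algebra $B_K$ acts on $v\in M_\nu$ by a character $\chi$, which is the counit $\varepsilon$ if $\ell=0$. A vector on which $B_K$ acts by $\chi$ is called \emph{spherical}. The actions of $B_K$ on $M_\nu$ and on $\cP$ differ only by a rescaling of $K_oK_{\tau o}^{-1}$. So the space $\cA$ of spherical vectors in $M_\nu$ is the space of $B_K$-fixed vectors in $\cP$. By (a), $\cP$ is a semisimple $B_K$-module. Let $\pr$ be the isotypic projection onto $\cA$, and $\pr_\ka$ the projection onto $\cP_\ka$.

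\begin{lem}\label{sph}
The space $\cA$ has a basis of real unit vectors $u_\mu\in\cP_{\tilde\mu}$, $\mu\in\Y_r$, with $u_\emptyset=v$. The modules $V$, $V'$ and their duals are simple over $B_K$.
\end{lem}

\begin{proof}
In case (I) this is Schur's lemma, since $\vartheta$ turns $\cP_\mu$ into its dual.

In case (II), (c) shows that $\cP_\ka$ contains a vector killed by the $B_i$, $i\neq o$, if and only if its highest weight pairs evenly with these $\alpha_i$. The group $\Gamma$ acts on this vector through the highest weight. So the condition is that $\sum\ka_j\gamma_j$ lies in twice the root lattice. By inspection of the five cases, this means that all $\ka_j$ are even. Two weights of $V$ differ by a vector of squared length at most $4$, so $\Gamma$ separates the weight lines of $V$ and of its dual. The $B_i$ connect these lines.

In case (III), (c) reduces both statements to $q=1$, because $\End_{B_K}(V)\cong(V\otimes V^*)^{B_K}$, and similarly for $V^*$. For $q=1$ the first statement is the Cartan-Helgason theorem, cf.\ \cite{Z2}. The module $V$ is, respectively, $\C^{2k}\otimes\C^{2l}$ for $\mf{sp}(k)\oplus\mf{sp}(l)$, the adjoint module of $\mf{sp}(n)$, the vector module of $\mf{so}(n)$ and the spin module of $\mf{so}(9)$. All of these are simple.
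\end{proof}

For $\la=\mu+e_j$ in $\Y_r$ let $\ka(\la/\mu)$ be $(\la,\mu)$, $\tilde\mu+e_j$ or $\tilde\mu+e_{2j-1}$ in case (I), (II) or (III). The box added from $\tilde\mu$ to $\ka(\la/\mu)$ has $\hat C=C_{\la/\mu}$, and the box added from $\ka(\la/\mu)$ to $\tilde\la$ has $\hat C=\theta C_{\la/\mu}$. So proposition \ref{FK} gives
\begin{equation}\label{unorm}
\langle u_\mu,u_\mu\rangle_\nu=(z_1,z_2)_\mu.
\end{equation}
Put $Y=(q^{-1}-q)^{1/2}B_o$ and $Y'=(q^{-1}-q)^{1/2}B_{\tau o}$. On $M_\nu$ we have
\begin{equation}\label{Y}
Y=F+q^{-\ell}\sum_il_i\,F'^*\,l_i',
\end{equation}
with operators $l_i,l_i'$ that do not depend on $\nu$ and preserve each $\cP_\ka$. Hence $Yu_\mu$ has components only for the labels $\ka(\la/\mu)$, $\mu\nearrow\la$, and $\ka(\mu/\si)$, $\si\nearrow\mu$. Different pairs give different labels.

\subsection{Changing the parameter}
By \eqref{Y} the action of $B$ on $\cP$ is polynomial in $z$. We write $\cP(z)$ for this $B$-module, including $z=0$. The module $\cP(0)$ is a $*$-representation for $(\cdot,\cdot)$. Let $N=B\otimes_{B_K}\C_\chi$.

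\begin{prop}\label{G}
The map $j_z\colon N\to\cP(z)$, $X\otimes1\mapsto Xv$, is an isomorphism for all $z$. The intertwiner $G(z)=j_zj_0^{-1}$ satisfies
\begin{equation}\label{Gform}
G(z)u_\la=\sum_{\mu\subset\la}z^{|\la|-|\mu|}\,G_{\mu\la}\,u_\mu,\qquad G_{\la\la}=1,
\end{equation}
with $G_{\mu\la}$ independent of $z$.
\end{prop}

\begin{proof}
Choose a basis of the kernel of $U^-\to\cP$ that consists of words whose last letter is not $o$ or $\tau o$. Complete it to a basis of $U^-$ by words $F_J$. By (b) the vectors $B_J\otimes1$ span $N$. Moreover $B_Jv$ equals $F_Jv$ plus a combination of shorter words. So $j_z$ is bijective, and both $j_z$ and $j_z^{-1}$ are polynomial in $z$.

In particular, for $\ell=0$ the module $\cP(w)$ has a functional $\phi_w$ with $\phi_w(Xv)=\varepsilon(X)$, which is polynomial in $w$. It satisfies $\phi_w=\phi_w\circ\pr$, so it vanishes on $\cP_\ka$ unless $\ka=\tilde\si$ for some $\si$. Now let $\ell$ be arbitrary, and consider $\iota\colon\cP(wz)\to\cP(w)\otimes\cP(z)$, where the first factor has $\ell=0$. Because $B$ is a right coideal, $(\phi_w\otimes\mathrm{id})\iota$ is $B$-linear. It fixes $v$, so it equals $j_zj_{wz}^{-1}$. By \eqref{iota} the component of $\iota$ in $\cP_{\tilde\si}\otimes\cP$ is $z^{|\si|}$ times a constant map. Put $w=0$ and use lemma \ref{basic}(i).
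\end{proof}

\subsection{The radial Laplacian}
Let $D(z)$ be the operator $\pr\circ\,Y^*Y$ on $\cA\subset\cP(z)$. For $\mu\nearrow\la$ and $\ka=\ka(\la/\mu)$ we define, with $Y$ acting in $\cP(0)$,
\[
w^+_{\la/\mu}=\|\pr_\ka Yu_\mu\|^2,\qquad w^-_{\la/\mu}=\|\pr_\ka Yu_\la\|^2,\qquad w^0_{\la/\mu}=(\pr_\ka Yu_\mu,\pr_\ka Yu_\la).
\]
We compute $\langle Yu_\mu,Yu_\la\rangle_\nu$ from \eqref{Y}, lemma \ref{basic}(ii) and proposition \ref{FK}. This gives
\begin{equation}\label{D}
\begin{split}
D(z)u_\mu={}&\sum_{\mu\nearrow\la}w^0_{\la/\mu}u_\la+D_\mu(z)u_\mu+\sum_{\si\nearrow\mu}(1-z_1C_{\mu/\si})(1-z_2C_{\mu/\si})\,w^0_{\mu/\si}u_\si,\\
D_\mu(z)={}&\sum_{\mu\nearrow\la}(1-z_1C_{\la/\mu})\,w^+_{\la/\mu}+\sum_{\si\nearrow\mu}(1-z_2C_{\mu/\si})\,w^-_{\mu/\si}.
\end{split}
\end{equation}

We have $G(z)D(0)=D(z)G(z)$. Apply this to $u_\la$ and take the coefficient of $z^{|\la|-|\mu|}u_\mu$. We find
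\begin{equation}\label{rel1}
\big(D_\la(0)-D_\mu(0)\big)G_{\mu\la}=-(q^{-\ell}+\theta q^\ell)\sum_{\mu\nearrow\mu'\subset\la}C_{\mu'/\mu}\,w^0_{\mu'/\mu}\,G_{\mu'\la}.
\end{equation}
Since $w^+_{(1)/\emptyset}=1$, the coefficient of $zv$ in the image of $v$ gives
\begin{equation}\label{rel2}
G_{\emptyset,(1)}\,w^0_{(1)/\emptyset}=-q^{-\ell}.
\end{equation}
By a \emph{square} we mean partitions $\mu\nearrow\la\nearrow\si$ and $\mu\nearrow\la'\nearrow\si$ with $\la\neq\la'$. For a square, the coefficient of $zu_{\la'}$ in the image of $u_\la$ gives
\begin{equation}\label{rel3}
G_{\la'\si}\,w^0_{\si/\la}=w^0_{\la'/\mu}\,G_{\mu\la}.
\end{equation}

The next proposition reduces all real forms to the structure constants of section \ref{sec3}. In case (I), $s(\tilde\mu)$ stands for $s(\mu)$.

\begin{prop}\label{descent}
Put $\varrho=\theta q^{2\ell-2}$. For $\mu\nearrow\la$ and $\ka=\ka(\la/\mu)$,
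\begin{equation}\label{wpm}
w^+_{\la/\mu}=\frac{s^+_{\ka/\tilde\mu}}{d_V},\qquad w^-_{\la/\mu}=\frac{q^{p-2}s_{\tilde\la/\ka}}{\varrho\,d_V},\qquad
D_\mu(0)=1+(q^2+\varrho^{-1})\frac{q^{p-2}s(\tilde\mu)}{d_V}.
\end{equation}
If $w^+\neq0$ along some chain $\emptyset\nearrow\cdots\nearrow\mu$, then $(w^0_{\la/\mu})^2=w^+_{\la/\mu}w^-_{\la/\mu}$. If all $w^+$ are nonzero, then the signs of the $u_\mu$ can be chosen such that all $w^0$ are negative.
\end{prop}

\begin{proof}
We begin with $w^+$. By lemma \ref{basic}(ii), $w^+_{\la/\mu}=(A(u_\mu\otimes Fv),u_\mu\otimes Fv)$. Here $A$ is the $L$-linear operator on $\cP_{\tilde\mu}\otimes V$ that equals $s_{\ka/\tilde\mu}$ on $\delta_{\tilde\mu}\cP_\ka$ and vanishes on the orthogonal complement. The isometry $V\to\cP_{\tilde\mu}\otimes V$, $y\mapsto u_\mu\otimes y$, is $B_K$-linear, since $B_K$ is a right coideal. By lemma \ref{sph} the compression of $A$ to $V$ is therefore the scalar $w^+_{\la/\mu}$. The partial quantum trace of $A$ over $V$ is $L$-linear, so it is the scalar $s_{\ka/\tilde\mu}d_\ka/d_{\tilde\mu}$. Its expectation in $u_\mu$ is $w^+_{\la/\mu}d_V$. This proves the first formula.

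Next we show that
\begin{equation}\label{down}
\|\pr_\ka\partial'u_\la\|^2=q^{p-2}s_{\tilde\la/\ka}/d_V.
\end{equation}
The vector $\eta=\delta_\ka u_\la\in\cP_\ka\otimes V'$ is $B_K$-fixed, and $\|\eta\|^2=s_{\tilde\la/\ka}$. Let $V''$ be the unitary $L$-module dual to $V'$, and let $\eta_0\in V''\otimes V'$ be an $L$-fixed unit vector. By Frobenius reciprocity $\eta=(T\otimes\mathrm{id})\eta_0$ with a $B_K$-linear map $T\colon V''\to\cP_\ka$. By lemma \ref{sph}, $T$ is a multiple of an isometry. The component of $\eta_0$ along a weight vector of weight $\beta$ in the second factor has squared norm $q^{(2\rho_{\mf k},\beta)}/d_V$. For the vector $F'v$ this is $q^{p-2}/d_V$, and \eqref{down} follows from lemma \ref{basic}(ii).

By proposition \ref{G} there is a $B$-linear endomorphism of $\cP(0)$ that sends $v$ to $u_\la$. Its restriction to $V$, followed by $\pr_\ka$, is $B_K$-linear, hence a multiple of an isometry. It sends the unit vector $Yv$ to $\pr_\ka Yu_\la$, and the vector $Y'^*v\in V$ to $\pr_\ka\partial'u_\la$. So the left hand side of \eqref{down} is $\varrho_1w^-_{\la/\mu}$, where $\varrho_1=\|Y'^*v\|^2$. For $\la=(1)$ the right hand side is nonzero by lemma \ref{basic}(iii), so $\varrho_1>0$ and $w^-_{(1)/\emptyset}>0$. By \eqref{comm}, $\|Fu_\mu\|^2=1+q^2\|\partial u_\mu\|^2$, and \eqref{down} holds for $\partial$ as well. This proves the other two formulas in \eqref{wpm} with $\varrho_1$ in place of $\varrho$.

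For the statements about $w^0$ we may assume $\ell=0$, by \eqref{Y}. Put $\xi_\mu=\phi_0(u_\mu)\in\R$, so that $\xi_\emptyset=1$. Since $\phi_0(Y^*f)=0$ for all $f\in\cP_\ka$,
\[
\xi_\mu\pr_\ka Yu_\mu+\xi_\la\pr_\ka Yu_\la=0.
\]
If $\xi_\mu\neq0$, the two vectors are linearly dependent, so $(w^0)^2=w^+w^-$. If also $w^+_{\la/\mu}\ne0$, then $\xi_\la\neq0$. If all $w^+$ are nonzero, we choose the signs such that all $\xi_\mu>0$, and then $w^0<0$.

Finally take $\mu=\emptyset$ and $\la=(1)$. Then $(w^0)^2=w^-$ and $D_\la(0)-D_\mu(0)=(1+q^2\varrho_1)w^-$. Multiplying \eqref{rel1} by $w^0$ and using \eqref{rel2} gives $q^{-\ell}(1+q^2\varrho_1)=q^{-\ell}+\theta q^\ell$. So $\varrho_1=\varrho$.
\end{proof}

\subsection{Evaluation of the structure constants}
We now use case (I) to determine the $s_{\la/\mu}$.

\begin{prop}\label{const}
For $\la=\mu+e_j$ with $\la,\mu\in\Y_R$,
\begin{equation}\label{sformula}
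s_{\la/\mu}=\frac{1-\hat y_j(\la)}{1-q^2}\,\hat\psi^-_j(\la),\qquad
s^+_{\la/\mu}=q^{2-p}\,\frac{1-q^{2b+2}\hat y_j(\mu)}{1-q^2}\,\hat\psi^+_j(\mu).
\end{equation}
These numbers are positive, and $s(\la)=\sum_{\square\in\la}\hat C(\square)$.
\end{prop}

\begin{proof}
We work in case (I) with $\ell=0$, so the hats can be dropped. With $l_i=\mu_i+\frac a2(R-i)$, formula \eqref{dim} gives
\[
\frac{d_\la}{d_\mu}=\frac{[l_j+b+1]}{[l_j+1]}\prod_{i\neq j}\frac{[l_j-l_i+1]\,[l_j-l_i+\frac a2]}{[l_j-l_i]\,[l_j-l_i+1-\frac a2]}.
\]
This shows that the two formulas in \eqref{sformula} are equivalent. Their right hand sides are positive.

We first check that the right hand sides satisfy
\begin{equation}\label{three}
\sum_{\la\nearrow\si}\frac{s_{\si/\la}}{C_{\si/\la}}=\sum_{\square\in\si}\frac1{C(\square)},\qquad
\sum_{\la\nearrow\si}s_{\si/\la}=\sum_{\square\in\si}C(\square),\qquad
s^+_{\si/\la}\,s_{\si/\la'}=s_{\la/\mu}\,s^+_{\la'/\mu},
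\end{equation}
the last identity for every square. Expanding
\[
\prod_i\frac{y_i-w/t}{y_i-w}=1+(1-t^{-1})\sum_j\frac{w}{y_j-w}\,\psi_j^-
\]
at $w=0$ and $w=\infty$ gives
\[
\sum_j\psi^-_j/y_j=\sum_j1/y_j,\qquad \sum_j\psi_j^-=\sum_jt^{1-j},\qquad \sum_jy_j\psi_j^-=t^{1-R}\sum_jy_j.
\]
Since $C_{\si/(\si-e_j)}=y_j(\si)/(Qt^{R-1})$, the first two identities follow. For the third, let $\la=\mu+e_j$, $\la'=\mu+e_i$ and $y=y(\mu)$. Then
\[
\frac{\psi_i^+(\la)}{\psi_i^+(\mu)}=\frac{(Qy_j-ty_i)(y_j-y_i)}{(Qy_j-y_i)(y_j-ty_i)}=\frac{\psi_j^-(\la)}{\psi_j^-(\si)}.
\]

Given the values for smaller partitions, \eqref{three} has at most one nonnegative solution $(s_{\si/\la})_\la$. Indeed, if $\si$ has one removable box, the first identity determines it. If $\si$ has two, the first two identities do, since different removable boxes have different contents. If $\si$ has at least three, the third identity prescribes positive values for all products $s_{\si/\la}s_{\si/\la'}$, and these determine the factors.

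We argue by induction on $|\si|$. It remains to show that the actual structure constants satisfy \eqref{three} when $\si$ has at least two removable boxes. The first identity, which also settles the case of one removable box, is lemma \ref{basic}(iii). By \eqref{rel1} and \eqref{wpm} there is a constant $k\neq0$ with
\begin{equation}\label{G1}
\big(s(\la)-s(\mu)\big)G_{\mu\la}=k\,C_{\la/\mu}\,w^0_{\la/\mu}\qquad\text{for all }\mu\nearrow\la.
\end{equation}
For $|\la|<|\si|$ the induction hypothesis gives $s(\la)-s(\mu)=C_{\la/\mu}$, hence $G_{\mu\la}=kw^0_{\la/\mu}$. This number is nonzero by proposition \ref{descent}.

Take a square with top $\si$. Put $A=w^0_{\si/\la}w^0_{\si/\la'}$, $A_0=w^0_{\la/\mu}w^0_{\la'/\mu}\neq0$ and $\eta=s(\si)-\sum_{\square\in\si}C(\square)$. Multiply \eqref{rel3} by $s(\si)-s(\la')=C_{\si/\la'}+\eta$ and use \eqref{G1}. Doing the same with $\la$ and $\la'$ interchanged, we find
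\[
(A-A_0)\,C_{\si/\la'}=A_0\,\eta=(A-A_0)\,C_{\si/\la}.
\]
The two contents differ, so $A=A_0$ and $\eta=0$. The equation $\eta=0$ is the second identity in \eqref{three}. By proposition \ref{descent}, $(w^0)^2$ is a fixed multiple of $ss^+$ on each of the four sides of the square. So $A^2=A_0^2$ gives
\[
s_{\si/\la}\,s_{\si/\la'}\,d_\si d_\mu=s_{\la/\mu}\,s_{\la'/\mu}\,d_\la d_{\la'},
\]
which is the third identity.
\end{proof}

We return to the three cases. All $w^+$ are now known to be positive, and we choose the signs of the $u_\mu$ such that $w^0=-\sqrt{w^+w^-}$.

\begin{prop}\label{rates}
There is a constant $k_0>0$, independent of $z$, such that for $\la=\mu+e_j$
\[
(1-z_1C_{\la/\mu})\,w^+_{\la/\mu}=k_0A_j^+(\mu),\qquad (1-z_2C_{\la/\mu})\,w^-_{\la/\mu}=k_0A_j^-(\la).
\]
\end{prop}

\begin{proof}
We have $z_1C_{\la/\mu}=t_0t_1y_j(\mu)$ and $z_2C_{\la/\mu}=t_1t_2y_j(\la)/Q$, so we may take $z=0$. We insert \eqref{sformula} in \eqref{wpm}.

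In cases (I) and (II) the coordinates $\hat y_i$ of $\tilde\mu$ are the $y_i(\mu)$, and $t=q^a$, $t_0t_2=q^{2b+2}$. So the products $\hat\psi_j^\pm$ are the $\psi_j^\pm$.

In case (III) we have $\hat y_{2i}=y_i$, $\hat y_{2i-1}=q^ay_i$ and $t_0t_2=q^{2b+2+a}$. In each pair of rows the factors telescope, and
\[
\hat\psi^+_{2j-1}(\tilde\mu)=(1+q^a)\,\psi^+_j(\mu),\qquad \hat\psi^-_{2j}(\tilde\la)=(1+q^{-a})\,\psi^-_j(\la).
\]

With $\varrho=\theta q^{2\ell-2}$ we obtain in all cases, for some $k>0$,
\[
w^+_{\la/\mu}=k\,\big(1-t_0t_2y_j(\mu)\big)\psi_j^+(\mu),\qquad w^-_{\la/\mu}=k\,q^{2p-2\ell}Q^{-1}\big(1-y_j(\la)\big)\psi_j^-(\la).
\]
Since $q^{2p-2\ell}Q^{-1}=(t_0t^{r-1})^2$, we can take $k_0=kt_0t^{r-1}$.
\end{proof}

\section{The decomposition}\label{sec5}

Proposition \ref{rates} diagonalizes one Laplacian. For $r>1$ this is not enough to separate the irreducible components. So we first diagonalize all operators $\pr\circ X$, $X\in B$, and then we decompose $\pi_\nu|_B$.

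\subsection{The spherical transform}
Let $N^\chi$ be the space of spherical vectors in $N$. We write $v$ also for $1\otimes1\in N$, and we transfer $\pr$ and $\langle\cdot,\cdot\rangle_\nu$ to $N$ by means of $j_z$. The module $N$ and the projection $\pr$ do not depend on $z$, but the form does. Define a linear bijection
\[
\Phi_z\colon\cA\to\Lambda,\qquad u_\mu\mapsto\frac{P_\mu(\cdot\,;t_0,t_1,t_2|Q,t)}{\sqrt{h_\mu\,(t_0t_2t^{r-1})_\mu}}.
\]

\begin{prop}\label{HC}
The map $\Phi=\Phi_zj_z\colon N^\chi\to\Lambda$ does not depend on $z$, and
\begin{equation}\label{isom}
\langle u,u'\rangle_\nu=\cI_{t_0,t_1,t_2}\big(\Phi u\cdot\overline{\Phi u'}\big),\qquad u,u'\in N^\chi.
\end{equation}
For $X\in B$ put $\varphi_X=\Phi(\pr Xv)$. Then $\varphi_{X^*}=\overline{\varphi_X}$, and $\Phi(\pr Xu)=\varphi_X\,\Phi u$ for all $u\in N^\chi$.
\end{prop}

\begin{proof}
Formula \eqref{isom} follows from \eqref{norm} and \eqref{unorm}.

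Let $z\geq0$ be small, so that both forms are positive definite and all $P_\mu(x^0)$ are positive. By \eqref{pieri}, multiplication by $\mathcal E$ has, in the basis of orthonormal polynomials, the diagonal entries $\sum_j\big(A_j^+(\mu)+A_j^-(\mu)\big)$ and the off-diagonal entries $-\big(A_j^+(\mu)A_j^-(\mu+e_j)\big)^{1/2}$. By \eqref{D} and proposition \ref{rates}, $D(z)/k_0$ has the same matrix in the basis of normalized vectors $u_\mu$. So $\Phi_zD(z)=k_0\mathcal E\,\Phi_z$.

Since $k_0\mathcal E$ does not depend on $z$, the operator $\Phi_z^{-1}\Phi_0$ intertwines $D(0)$ and $D(z)$. By lemma \ref{homog} it has the form \eqref{Gform}. So its coefficients satisfy \eqref{rel1}. By \eqref{wpm} and proposition \ref{const} we have $D_\la(0)>D_\mu(0)$ for $\mu\subsetneq\la$, so \eqref{rel1} determines the coefficients recursively. Hence $\Phi_z^{-1}\Phi_0=G(z)$ for all $z$, which means $\Phi_zj_z=\Phi_0j_0$.

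Let $T$ and $T'$ be the operators on $\Lambda$ that correspond under $\Phi$ to $\pr\circ X$ and $\pr\circ X^*$. They do not depend on $z$. By \eqref{isom} they are adjoint to each other for every value of $t_1>0$. Use this for $t_1$ and for $Qt_1$. With \eqref{christ} we get
\[
\cI\big(\Pi\,(Tf)\,\bar g\big)=\cI\big(\Pi f\,\overline{T'g}\big)=\cI\big(T(\Pi f)\,\bar g\big),\qquad f,g\in\Lambda.
\]
For small $t_1$ the form is nondegenerate, so $T$ commutes with multiplication by $\Pi$. The coefficients of $\Pi$, as a polynomial in $t_1$, span the elementary symmetric functions of the $x_j+x_j^{-1}$, and these generate $\Lambda$. So $T$ is multiplication by $T1=\varphi_X$. Its adjoint $T'$ is multiplication by $\overline{\varphi_X}$.
\end{proof}

We define a $\Lambda$-valued form on $N$ by
\[
\{n,Xv\}=\Phi(\pr X^*n),\qquad n\in N,\ X\in B.
\]
This is well defined, because $Xv=0$ means $X\in B\ker\chi$, and $\pr$ vanishes on $(\ker\chi)N$. By proposition \ref{HC} the form is Hermitian, and
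\begin{equation}\label{form}
\{Xn,n'\}=\{n,X^*n'\},\qquad \langle n,n'\rangle_\nu=\cI(\{n,n'\}),\qquad \{X\Phi^{-1}f,n'\}=f\,\{Xv,n'\}.
\end{equation}
Let $x\in(\C^*)^r$ be a point whose coordinates are real or of modulus $1$. Then $\bar f(x)=\overline{f(x)}$ for $f\in\Lambda$, so $\{\cdot,\cdot\}(x)$ is an invariant Hermitian form on $N$. We call the quotient $N_x$ by its radical the \emph{spherical representation} $\pi^S_x$ of $B$, and we write $n(x)$ for the class of $n$. The representation $\pi^S_x$ depends on $\ell$, but not on $z$.

\begin{prop}\label{irr}
The module $N_x$ is simple, and its spherical vectors are the multiples of $v(x)$. Two modules $N_x$ and $N_{x'}$ are isomorphic if and only if $x'\in Wx$.
\end{prop}

\begin{proof}
We have $\{v,v\}=1$, and $u(x)=(\Phi u)(x)\,v(x)$ for $u\in N^\chi$ by \eqref{form}. This gives the statement on spherical vectors. If $n(x)\neq0$, then $\{n,Xv\}(x)\neq0$ for some $X$. The vector $\pr X^*n$ lies in $B_KX^*n$, and its class is $\{n,Xv\}(x)\,v(x)$. So $n(x)$ generates $N_x$. The operator $\pr\circ X$ acts on $v(x)$ by $\varphi_X(x)$, and every element of $\Lambda$ is some $\varphi_X$. So the isomorphism class of $N_x$ determines the orbit $Wx$. The converse is clear.
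\end{proof}

\subsection{The branching law}
Let $\nu_1,\nu_2\in\mathcal W$, and take the parameters \eqref{table}. Always $t_0t_2<1$. If both $\nu_i$ exceed $(R-1)\frac a2$, then $z_1,z_2<t^{r-1}$, so the measure $m$ is defined by \eqref{measure}.

Otherwise $\min(\nu_1,\nu_2)=k'a/2$ with $0\le k'<R$. Put $k=k'$ in cases (I) and (II), and $k=\lfloor k'/2\rfloor$ in case (III). Then one of $z_1,z_2$ equals $t^k$ and the other is less than $t^{k-1}$. So $m$ is defined by lemma \ref{degen} and the paragraph after it.

\begin{thm}\label{main}
Let $B$ be one of the coideal subalgebras \textup{(I)}, \textup{(II)}, \textup{(III)}, let $\nu_1,\nu_2\in\mathcal W$, and let the parameters be given by \eqref{table}. For every $x$ in the support of $m$ the form on $N_x$ is positive definite, and
\[
\pi_\nu|_B\;\cong\;\int^\oplus\pi^S_x\;dm(x;t_0,t_1,t_2\,|\,Q,t).
\]
More precisely, $n\mapsto(n(x))_x$ intertwines the actions of $B$, and it extends to a unitary operator from the Hilbert space of $\pi_\nu$ onto the direct integral of the completions of the $N_x$. The components are irreducible and mutually inequivalent. If $\langle u_\mu,u_\mu\rangle_\nu\neq0$, then under this identification
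\begin{equation}\label{CG}
\frac{u_\mu}{\sqrt{\langle u_\mu,u_\mu\rangle_\nu}}=\int^\oplus\widetilde P_\mu(x;t_0,t_1,t_2\,|\,Q,t)\,v(x)\,dm(x),
\end{equation}
where $\widetilde P_\mu=P_\mu/\sqrt{\cI(P_\mu^2)}$ is the orthonormal multivariable continuous dual $q$-Hahn polynomial.
\end{thm}

\begin{proof}
The support $\Sigma$ of $m$ is compact, and the coordinates of its points are real or of modulus $1$. So $\Lambda$ restricts to a self-adjoint algebra of functions on $\Sigma$ that separates points. By the Stone-Weierstrass theorem it is dense in $C(\Sigma)$.

Let $n=Xv\in N$ and $f\in\Lambda$, and put $n_f=X\Phi^{-1}f$. By \eqref{form} and the positivity of $\langle\cdot,\cdot\rangle_\nu$,
\[
\int|f|^2\,\{n,n\}\,dm=\langle n_f,n_f\rangle_\nu\geq0.
\]
By density the continuous function $\{n,n\}$ is nonnegative on $\Sigma$. So the form on $N_x$, which is nondegenerate, is positive definite for $x\in\Sigma$.

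The vector fields $(n(x))_x$, with $n$ running through a basis of $N$, have polynomial inner products and span each $N_x$. They define the direct integral. By the second formula in \eqref{form}, the map $n\mapsto(n(x))_x$ is an isometry for $\langle\cdot,\cdot\rangle_\nu$, and it is $B$-linear by construction. Since $n_f(x)=f(x)\,n(x)$, its range is invariant under multiplication by $\Lambda$. A vector field orthogonal to the range is therefore orthogonal to each $n(x)$ for almost all $x$, so it vanishes. Hence the isometry extends to a unitary operator.

Irreducibility and inequivalence were shown in proposition \ref{irr}. The vector $u_\mu\in M_\nu$ corresponds to $j_z^{-1}u_\mu\in N$, whose class in $N_x$ is $(\Phi_zu_\mu)(x)\,v(x)$. This gives \eqref{CG}.
\end{proof}

The $\pi^S_x$ with $x\in\T^r$ play the role of the principal unitary series. The terms with $0<k<r$ in \eqref{measure} give intermediate series, and the points of $\Omega_r$ give discrete terms. The set $\Omega_k$, $k\geq1$, is nonempty if and only if $t_*t^{k-1}>1$. So \eqref{table} gives the following.

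\begin{cor}\label{cor}
Let $\nu_1,\nu_2>(R-1)\frac a2$.

\textup{(i)} Only the series $x\in\T^r$ occurs if and only if
\begin{align*}
\textup{(I)}\quad&\nu_1+\nu_2\geq p-1\ \text{ and }\ |\nu_1-\nu_2|\le b+1,\\
\textup{(II)}\quad&2\nu\geq p-2,\\
\textup{(III)}\quad&2\nu\geq p-1.
\end{align*}
In this range the measure class in theorem \ref{main} is that of Haar measure on $\T^r$.

\textup{(ii)} Discrete terms occur if and only if
\begin{align*}
\textup{(I)}\quad&\nu_1+\nu_2<b+1\ \text{ or }\ |\nu_1-\nu_2|>p-1,\\
\textup{(II)}\quad&2\nu<b,\\
\textup{(III)}\quad&2\nu<a+b+1.
\end{align*}
They are the finitely many representations $\pi^S_\omega$, $\omega\in\Omega_r$.
\end{cor}

\begin{rem}
(i) By \eqref{tensor}, case (I) of theorem \ref{main} is the decomposition of $\pi^+_{\nu_1}\otimes\pi^-_{\nu_2}$, in this order, for every Hermitian $U_q(\mf g_\R)$. For $\mf{su}(1,1)$ we have $R=1$, $b=0$, $p=2$ and $\nu_i=2k_i$. The parameters are then $q^{2k_1-2k_2+1}$, $q^{2k_1+2k_2-1}$, $q^{2k_2-2k_1+1}$ in base $q^2$, and corollary \ref{cor} gives the three cases of \cite[Thm.~2.4]{G}.

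(ii) At the first nonzero Wallach point $\nu=a/2$ in case (III) we have $k=0$, so $m$ is a point mass. Thus the restriction to $B$ stays irreducible. An example is the restriction from $U_q(\mf e_{6(-14)})$ to the quantum analogue of $\mf f_{4(-20)}$ at $\nu=3$.

(iii) The proof of theorem \ref{main} applies without change to $\cP(0)$, the limit $\nu\to\infty$. Then $t_1=0$, and the branching coefficients are multivariable Al-Salam and Chihara polynomials. For $q=1$ the corresponding limit is $L^2$ of the real domain \cite{N}. In case (I) with $\mf g_\R=\mf{su}(n,n)$ this should be compared with \cite{BK}.

(iv) Proposition \ref{HC} identifies $\End_B(N)$ with $\Lambda$ as an algebra. This is the Harish-Chandra isomorphism for the pair $(B,B_K)$.
\end{rem}

\end{document}
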